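\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,dsfont,enumitem}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{cond}[theo]{Condition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\op}{o_{\PP}}
\newcommand{\Op}{O_{\PP}}
\newcommand{\wh}{\widehat}

\title{Honest Bayesian tail extrapolation in time series:\\ the whole range of the extreme value index and the price of exact coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
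Tail risks are usually assessed from serially dependent records by fitting a Generalized Pareto (GP) distribution to threshold exceedances. Carl, Padoan and Rizzelli showed that an adjusted GP posterior contracts, is asymptotically normal and has honest credible regions when the extreme value index $\gamma_0$ exceeds $-1/2$. We construct one posterior that has these three properties for every real $\gamma_0$, even when the index drifts with the sample size. It censors an arbitrarily slowly growing number of top observations, which leaves the limit unchanged in the known range. Its credible bounds for tail quantiles are honest uniformly over all extrapolation levels, including a finite endpoint. Two further results show that this is sharp. Without censoring, an affine adjustment gives a normal limit for an index $\gamma_0>-1$ if and only if $\gamma_0\ge-1/2$. For $\gamma_0<-1/2$, exact coverage of the endpoint is attainable at every rate slower than that of the sample maximum, but no location-equivariant method attains it at that rate, even if all bivariate laws of the series are known up to location.
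\end{abstract}

\section{Introduction}

Records of losses, river levels, temperatures or energy demand are dependent over time, and risk assessment asks them about events more severe than any they contain. The standard approach fits a Generalized Pareto (GP) distribution to the $k$ largest excesses and extrapolates (Davison and Smith, 1990; de Haan and Ferreira, 2006). A posterior distribution is a convenient summary of the resulting uncertainty, provided that its credible regions are \emph{honest}, meaning that their coverage tends to the nominal level.

For independent data, Drees et al.\ (2004) proved asymptotic normality of the Maximum Likelihood Estimator (MLE), and Dombry et al.\ (2023) proved a Bernstein--von Mises (BvM) theorem. For time series, the posterior built from an independence likelihood has the wrong covariance. Carl, Padoan and Rizzelli (2025), henceforth CPR, correct it by an affine map. Their main result, Theorem 3.1, gives contraction, a BvM theorem and honest credible regions under $\beta$-mixing. These results assume that the extreme value index satisfies $\gamma_0>-1/2$, as does the recent likelihood theory for weighted samples in Carl et al.\ (2026). For quantiles at an exceedance probability $pk/n$, CPR also require $\log(1/p)=o(\sqrt k)$. Carl et al.\ (2026) drop this requirement only for negative indices.

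The restriction $\gamma_0>-1/2$ excludes even the uniform distribution. It marks the point where the Fisher information becomes infinite (Woodroofe, 1972; Smith, 1985). For independent data, the MLE has been studied down to $\gamma_0>-1$ (Peng and Qi, 2009; Zhou, 2010), and Hall and Wang (2005) studied Bayesian likelihoods for the endpoint. In time series there is a further obstacle. For $\gamma_0<-1/2$ the endpoint is determined by the few highest clusters, whose law is not described by the pairwise tail copulas on which covariance corrections rest.

Our contributions are the following. We construct a single adjusted posterior for which all three conclusions of CPR's theorem hold for every $\gamma_0\in\RR$ (Theorem \ref{th:main}). The limit covariance is explicit and always nonsingular. The law of the series may change with $n$, so the result is uniform across the indices $0$, $-1/2$ and $-1$. Credible bounds for quantiles are honest uniformly in $p$, with no limit on the depth of extrapolation (Theorem \ref{th:quant}). We then identify the exact range in which the uncensored affine adjustment works (Theorem \ref{th:range}). Finally, we show that the arbitrarily small loss of rate that our posterior incurs at the endpoint cannot be avoided by any location-equivariant bound with exact coverage (Theorem \ref{th:lower}).

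The proofs follow two lines. First, we write the likelihood through its hazard and bound it in a normalisation that covers all indices at once. Second, we prove that a family of Poisson cluster processes with fixed pairwise structure is boundedly complete. Several ingredients are classical. Censoring as a way to regularise a threshold model goes back at least to Harter and Moore (1967). Affine corrections of likelihoods and posteriors are due to Chandler and Bate (2007), Ribatet et al.\ (2012) and Shaby (2014), and to CPR in this setting. Our blocking arguments are of the kind used by Drees (2003) and Kulik and Soulier (2020). That unbounded moment constraints preserve bounded completeness was found by Hoeffding (1977) for independent samples.

Section \ref{sec:back} gives the setting and the likelihood theory, and Section \ref{sec:bayes} the Bayesian results. The Supplement that follows contains all proofs. We treat the stationary marginal distribution only, and not the dynamic quantiles of CPR.

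\section{Background}\label{sec:back}

\subsection{Tail model and serial dependence}

Let $X_1,\dots,X_n$ come from a strictly stationary series, whose law may depend on $n$, with continuous distribution function $F$ and right endpoint $x_E$. Put $\overline F=1-F$ and $U_t=\overline F(X_t)$, and let $X_{(1)}\ge X_{(2)}\ge\cdots$ be the order statistics. Throughout, $k\to\infty$ and $k=o(n)$. Write $z_\gamma(s)=(s^{-\gamma}-1)/\gamma$, with $z_0(s)=-\log s$.

\begin{cond}[Tail Approximation Condition, TAC]
There are $\gamma_n\to\gamma_0\in\RR$, $a_n>0$ and $b_n\in\RR$ such that, with $x_n(s)=b_n+a_nz_{\gamma_n}(s)$ and $v_n(s)=(n/k)\overline F(x_n(s))$:
\begin{enumerate}[label=(\alph*)]
\item for some $\delta\in(0,1/2)$ and a bounded sequence $\eta_n$,
\[|v_n(s)-s|\le\eta_nk^{-1/2}s^{1/2+\delta},\qquad k^{-1-\delta}\le s\le2;\]
\item $\sup_{0<s\le2}|\log(v_n(s)/s)|/(1+|\log s|)=o(k^{-1/2})$.
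\end{enumerate}
\end{cond}

The bias-free case is $\eta_n\to0$. Part (b) implies (a) with $\eta_n\to0$, and is needed only for quantiles.

\begin{cond}[Temporal Dependence Conditions, TDC]\leavevmode
\begin{enumerate}[label=(\alph*)]
\item There are positive integers $l=o(r)$ and $r=o(n/k)$ such that the $\beta$-mixing coefficients satisfy $n\beta(l)/r\to0$.
\item For $t\ge1$ and $x,y>0$, $u^{-1}\PP(U_0\le ux,U_t\le uy)\to R_t(x,y)$ uniformly in $0<u\le k/n$.
\item There are $D\ge0$ and a summable sequence $\varrho_t\in(0,1]$ such that, for all $t\ge1$ and all intervals $A,B\subset(0,3k/n]$,
\[\PP(U_0\in A,U_t\in B)\le\varrho_t\sqrt{|A||B|}+D|A||B|.\]
In the single case $\gamma_0=-1/2$ we also assume $\sum_t\varrho_t\log(1/\varrho_t)<\infty$.
\end{enumerate}
\end{cond}

We set $R(x,y)=\min(x,y)+\sum_{t\ge1}(R_t(x,y)+R_t(y,x))$. This function is homogeneous of degree one.

\begin{rem}\label{rem:soc}
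CPR defer the exact form of their conditions to a supplement, so we compare ours with the standard versions that they cite. Let a fixed $F$ satisfy the second-order condition with scale function $a$, rate function $\mathcal A$ and index $\rho\le0$. If $\sqrt k\mathcal A(n/k)=O(1)$, then TAC(a) holds with $\gamma_n=\gamma_0$, $\eta_n=O(\sqrt k|\mathcal A(n/k)|)$ and $a_n/a(n/k)=1+O(\mathcal A(n/k))$. If $\rho<0$ and $\sqrt k\mathcal A(n/k)\to0$, then TAC(b) holds. Both claims are checked in Section \ref{sup:counts}. For a fixed series with $\gamma_0\ne-1/2$, TDC is the dependence assumption of Davison et al.\ (2023, Section 3), without their requirement $r\log^2k=o(\sqrt k)$.
\end{rem}

\subsection{Preliminary results on the censored likelihood}

Let $Z_i=X_{(i)}-X_{(k+1)}$. We treat the $j-1$ largest excesses as censored at $Z_j$, where $j=j_n$ satisfies
\begin{equation}\label{eq:j}
j\to\infty\ \text{ and }\ j=o(k),\qquad\text{or}\qquad j=1\ \text{ and }\ \gamma_0\ge-1/2 .
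\end{equation}
The first choice needs no knowledge of $\gamma_0$. The second gives the likelihood of CPR. The GP hazard is $1/(\sigma+\gamma z)$, so the independence log-likelihood is
\[
\mathscr L_n(\gamma,\sigma)=-\sum_{i=j}^k\log(\sigma+\gamma Z_i)-\sum_{i=1}^k\int_0^{Z_i\wedge Z_j}\frac{\dd z}{\sigma+\gamma z}
\]
if $\sigma+\gamma Z_j>0$, and $-\infty$ otherwise. The parameter space is $\Theta_n=(-j^{1/4},k^{1/4})\times(0,\infty)$, and $(\wh\gamma,\wh\sigma)$ denotes a measurable maximiser over it.

Some upper limit on $\gamma$ is needed because TDC allows ties. Take $X_t=\max(\xi_t,\xi_{t-1})$ with i.i.d.\ continuous $\xi_t$, $j=1$ and odd $k=o(\sqrt n)$. Then $Z_k=0$ with probability tending to one, and the likelihood is of order $\sigma^{(k-1)/\gamma-1}$ as $\sigma\downarrow0$. It is therefore unbounded for $\gamma>k-1$.

With $\omega=j/k$, define
\[
\psi_\gamma(s)=\int_s^1v^{\gamma-1}\dd v,\quad d_\gamma^2=\int_\omega^1\psi_\gamma^2\,\dd s,\quad \bm g_\gamma=(1,\psi_\gamma/d_\gamma)^\top,\quad \bm I_\gamma=\int_\omega^1\bm g_\gamma\bm g_\gamma^\top\dd s,
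\]
and let $\bm J_\gamma=\mathrm{diag}(1,\bm I_\gamma^{-1})$. We omit the subscript when $\gamma=\gamma_n$ and replace it by a hat when $\gamma=\wh\gamma$. Define $\zeta_0$ by $X_{(k+1)}=x_n(\zeta_0)$. The true scale at the random threshold is $\sigma_0=a_n\zeta_0^{-\gamma_n}$. We use the coordinates
\[
\varsigma=\sigma/\sigma_0,\qquad\tau=\gamma-\gamma_n\varsigma,\qquad\bm h=(h_1,h_2)^\top=\sqrt k\,(\varsigma-1,\ d\,\tau)^\top,
\]
and we put $\Delta=|\varsigma-1|+|\gamma-\gamma_n|$, $\Lambda=|\log\varsigma|+\log(1+|\gamma|)$ and $\ell=\mathscr L_n(\gamma,\sigma)-\mathscr L_n(\gamma_n,\sigma_0)$.

\begin{theo}\label{th:lik}
Assume TAC(a), TDC and \eqref{eq:j}. There are a vector $\bm S_n=\Op(1)$ and a constant $c_0>0$ with the following properties.
\begin{enumerate}
\item Uniformly for bounded $\bm h$, $\ \ell=\bm h^\top\bm S_n-\frac12\bm h^\top\bm I\bm h+\op(1)$.
\item Let $\kappa=1/(1+|\gamma_0|)$. For each $\epsilon>0$ there are $C,c_1>0$ such that, for large $n$ and with probability at least $1-\epsilon$,
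\[\ell\le C-c_1|\bm h|^\kappa-c_0k\Delta^2\qquad\text{whenever }\Delta\le k^{-1/30}.\]
\item For each $K>0$, with probability tending to one,
\[\ell\le-c_0k\min(1,\Delta^2)-K\Lambda\qquad\text{on }\Theta_n\cap\{\Delta\ge k^{-1/30}\}.\]
\end{enumerate}
\end{theo}

We treat the threshold's exceedance probability $k\zeta/n$ as a third parameter, with $\zeta_0$ in the role of the true value. Put $\bm H=(\sqrt k\log(\zeta/\zeta_0),h_1,h_2)^\top$, and let $\wh{\bm H}$ be its value at $(\zeta,\gamma,\sigma)=(1,\wh\gamma,\wh\sigma)$. Define an $\RR^3$-valued measure $\bm\nu_\gamma$ on $[\omega,1]$ by
\[
\int f\,\dd\bm\nu_\gamma=\begin{pmatrix}f(1)\\ f(\omega)\bm g_\gamma(\omega)-f(1)\bm g_\gamma(1)+\int_\omega^1f(s)\,(s\bm g_\gamma(s))'\,\dd s/s\end{pmatrix},
\]
and let $\bm V_n=\bm J\big(\iint R\,\dd\bm\nu\,\dd\bm\nu^\top\big)\bm J$. To estimate $\bm V_n$, take $\lfloor n/r\rfloor$ consecutive blocks $B$ of length $r$ and set
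\[
\wh Y_B(s)=\#\{t\in B:X_t>X_{(\lfloor ks\rfloor+1)}\},\qquad \bm D_B=\wh{\bm J}\int\wh Y_B\,\dd\wh{\bm\nu},\qquad\wh{\bm V}=\frac1k\sum_B\bm D_B\bm D_B^\top .
\]

\begin{prop}\label{pr:clt}
Assume TAC(a), TDC and \eqref{eq:j}. The MLE exists with probability tending to one, and $\wh{\bm H}=\Op(1)$. The eigenvalues of $\bm V_n$ are bounded away from $0$ and $\infty$, and $\wh{\bm V}-\bm V_n=\op(1)$. If $\eta_n\to0$, then $\bm V_n^{-1/2}\wh{\bm H}$ is asymptotically standard normal, and
\[\wh{\bm\xi}:=\sqrt k(\wh\gamma-\gamma_n,\ \wh\sigma/a_n-1)^\top\stackrel d\to\mathcal N(\bm 0,\bm\Sigma_0).\]
Here, with $\gamma_*=\max(1+\gamma_0,-\gamma_0)$ and $\overline R=\int_0^1R(s,1)\dd s/s$,
\begin{equation}\label{eq:Sigma}
\bm\Sigma_0=\begin{pmatrix}\gamma_*^2R(1,1)&\gamma_*^2\overline R-\gamma_*(1+\gamma_*)R(1,1)\\ \gamma_*^2\overline R-\gamma_*(1+\gamma_*)R(1,1)&(1+\gamma_*)^2R(1,1)-2\gamma_*\overline R\end{pmatrix},
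\end{equation}
and this matrix is positive definite.
\end{prop}

For $\gamma_0>-1/2$, \eqref{eq:Sigma} is the matrix in Proposition 2.4 of CPR, so censoring costs nothing there. The formula extends to the other indices by reflection about $-1/2$.

\section{Bayesian inference}\label{sec:bayes}

\subsection{A posterior with honest credible regions for every index}

Let $\pi_n$ be a prior density on $\Theta_n$, possibly improper and data-dependent. Let $\varPi_n$ be the posterior, with density proportional to $e^{\mathscr L_n}\pi_n$.

\begin{cond}[Prior Distribution Conditions, PDC]
The ratio $\overline\pi_n(\gamma,v)=\pi_n(\gamma,a_nv)/\pi_n(\gamma_n,a_n)$ satisfies:
\begin{enumerate}[label=(\alph*)]
\item $\sup\{|\overline\pi_n(\gamma,v)-1|:|\gamma-\gamma_0|+|v-1|\le\epsilon_n\}=\op(1)$ for every $\epsilon_n\to0$;
\item $\iint_{\Theta_n}\overline\pi_n(\gamma,v)(1+|\gamma|)^{-K}\min(v,1/v)^K\dd\gamma\,\dd v=\Op(e^{\sqrt k})$ for some $K$.
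\end{enumerate}
\end{cond}

Examples are $\pi_n=1/\sigma$, a Gaussian density in $\gamma$ times $1/\sigma$, and the priors of Dombry et al.\ (2023).

The adjusted posterior $\varPi_n^\star$ is obtained by transforming draws. Draw $(\gamma,\sigma)$ from $\varPi_n$. Independently, draw $\zeta$ from the Gamma law with shape $k+1$ and rate $k$, which is the flat-prior posterior for a Poisson count $k$ with mean $k\zeta$. Consider the observable bijection
\[
\bm x(\zeta,\gamma,\sigma)=\sqrt k\,\big(\log\zeta,\ \sigma/\wh\sigma-1,\ \wh d\,(\gamma-\wh\gamma\sigma/\wh\sigma)\big)^\top
\]
from $(0,\infty)\times\RR^2$ to $\RR^3$. With the subscript $C$ denoting the lower triangular Cholesky factor, define $(\zeta^\star,\gamma^\star,\sigma^\star)$ and $a^\star$ by
\begin{equation}\label{eq:adj}
\bm x(\zeta^\star,\gamma^\star,\sigma^\star)=\wh{\bm V}_C\,\wh{\bm J}_C^{-1}\,\bm x(\zeta,\gamma,\sigma),\qquad a^\star=\sigma^\star+\wh\sigma\wh\gamma\log\zeta^\star .
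\end{equation}
Then $\varPi_n^\star$ is the law of the starred variables given the data, and $a^\star$ represents $a_n$. Write $\bm H^\star$ for $\bm H$ at the starred point, and $\bm\xi^\star=\sqrt k(\gamma^\star-\gamma_n,a^\star/a_n-1)^\top$.

\begin{theo}\label{th:main}
Let $\gamma_0$ be any real number. Assume TAC(a), TDC, PDC and \eqref{eq:j}. Then $\varPi_n^\star$ is well defined with probability tending to one, and the following hold.
\begin{enumerate}
\item There is $M_0>0$ such that, whenever $\epsilon_n\to0$ and $\sqrt k\epsilon_n\to\infty$,
\[\varPi_n^\star\big(|\gamma^\star-\gamma_n|+|a^\star/a_n-1|>\epsilon_n\big)=\Op\big(e^{-M_0k\epsilon_n^2}\big).\]
\item With suprema over Borel sets,
\[\sup_A|\varPi_n^\star(\bm\xi^\star\in A)-\mathcal N(A;\wh{\bm\xi},\bm\Sigma_0)|+\sup_A|\varPi_n^\star(\bm H^\star\in A)-\mathcal N(A;\wh{\bm H},\bm V_n)|=\op(1).\]
\item Let $\eta_n\to0$ and $\alpha\in(0,1)$, and let $\widetilde{\bm m}$ and $\widetilde{\bm\Omega}$ be the posterior mean and covariance of $(\gamma^\star,a^\star)$. The ellipsoid
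$\{\bm\vartheta:(\bm\vartheta-\widetilde{\bm m})^\top\widetilde{\bm\Omega}^{-1}(\bm\vartheta-\widetilde{\bm m})\le\chi^2_{2,1-\alpha}\}$
covers $(\gamma_n,a_n)$ with probability $1-\alpha+o(1)$. The equi-tailed $(1-\alpha)$-credible intervals for $\gamma_n$ and for $a_n$ have the same property.
\end{enumerate}
\end{theo}

The theorem holds along arbitrary sequences of laws. It is therefore uniform over any family in which every sequence has a subsequence satisfying the conditions.

\subsection{Tail quantiles at all extrapolation levels}

For $0<p\le1/2$ let $Q_n(p)=F^\leftarrow(1-kp/n)$. Its posterior is the law of
\[Q^\star(p)=X_{(k+1)}+\sigma^\star z_{\gamma^\star}(p/\zeta^\star).\]
If $\gamma_0<0$ we also allow $p=0$. Then $Q_n(0)=x_E$, and $Q^\star(0)$ equals $X_{(k+1)}-\sigma^\star/\gamma^\star$ if $\gamma^\star<0$ and $\infty$ otherwise. Let $Q^\star_\alpha(p)$ be the posterior $\alpha$-quantile of $Q^\star(p)$.

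\begin{theo}\label{th:quant}
Assume TAC(b), TDC, PDC and \eqref{eq:j}. For every $\alpha\in(0,1)$,
\[\sup_p\big|\PP\big(Q_n(p)\le Q_\alpha^\star(p)\big)-\alpha\big|\to0,\]
and the same holds with a strict inequality. Hence equi-tailed credible intervals are honest uniformly in $p$. If $\gamma_0<0$, then $Q^\star_\alpha(0)-x_E=\Op(a_n/(\sqrt k\,d))$.
\end{theo}

No second adjustment for the quantile is needed. For a fixed index, the endpoint rate is $a_nk^{-1/2}$ if $\gamma_0>-1/2$, it is $a_n(k\log(k/j))^{-1/2}$ if $\gamma_0=-1/2$, and it is $a_nk^{\gamma_0}j^{|\gamma_0|-1/2}$ if $\gamma_0<-1/2$.

\subsection{Sharpness}

Without censoring the parameter space requires $\gamma>-1$. Within that range the reach of affine adjustments can be determined exactly.

\begin{theo}\label{th:range}
Let $j=1$ and $\gamma_0>-1$, and assume TAC(a), TDC and PDC. There are data-dependent invertible affine maps of $\RR^2$ that carry $\varPi_n$ to within $\op(1)$ of a nondegenerate normal law, in total variation, if and only if $\gamma_0\ge-1/2$.
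\end{theo}

For $\gamma_0<-1/2$ our endpoint rate is slower than the rate $a_nk^{\gamma_0}$ of the sample maximum by the factor $j^{|\gamma_0|-1/2}$. This factor may diverge as slowly as we wish, but it cannot be removed. Call a statistic $T_n$ location-equivariant if adding a constant to all observations adds that constant to $T_n$.

\begin{theo}\label{th:lower}
Fix $\gamma_0<-1/2$ and $\alpha\in(0,1)$. There is a family $\mathcal P$ of geometrically $\beta$-mixing series, not depending on $n$, that share all their bivariate distributions and satisfy TAC(b) and TDC with $k=\lfloor\sqrt n\rfloor$. In this family $x_E-X_{(1)}=\Op(n^{\gamma_0})$, and the following hold.
\begin{enumerate}
\item For every $m_n\to\infty$ there is a choice of $j$ such that, with the prior $1/\sigma$, the location-equivariant bound $T_n=Q_\alpha^\star(0)$ satisfies $\PP(x_E\le T_n)\to\alpha$ and $T_n-x_E=\Op(m_nn^{\gamma_0})$ for every series in $\mathcal P$.
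\item If $T_n$ is location-equivariant and $\PP(x_E\le T_n)\to\alpha$ for every series in $\mathcal P$, then $T_n-x_E$ is not $\Op(n^{\gamma_0})$ for some series in $\mathcal P$.
\end{enumerate}
\end{theo}

Point 2 assumes only pointwise convergence of the coverage. It concerns exact coverage and does not exclude conservative bounds.

\appendix
\section*{Supplement}

Constants $c,C>0$ do not depend on $n$ and may change between occurrences. ``W.h.p.'' means with probability tending to one. We write $\gamma^\pm=\max(\pm\gamma,0)$. TAC(a) and TDC are in force in Sections \ref{sup:counts}--\ref{sup:post}, after the proof of Remark \ref{rem:soc}.

\section{Exceedance counts}\label{sup:counts}

\begin{proof}[Proof of Remark \ref{rem:soc}]
Corollary 2.3.7 of de Haan and Ferreira (2006) gives $b_n$ and $a_n=a(n/k)(1+O(\mathcal A(n/k)))$ such that, for each $\delta'>0$ and large $n$,
\[|F^\leftarrow(1-ks/n)-x_n(s)|\le Ca_n|\mathcal A(n/k)|\,s^{-\gamma_0-\delta'},\qquad0<s\le3.\]
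If $\rho<0$ one may take $\delta'=0$. Since $|sx_n'(s)|=a_ns^{-\gamma_0}$, monotonicity yields $|\log(v_n(s)/s)|\le C|\mathcal A(n/k)|s^{-\delta'}$ for those $s\le2$ at which the right side is small. Taking $\delta'=1/4$ gives TAC(a) with $\delta=1/4$. Taking $\delta'=0$ gives TAC(b).
\end{proof}

Call a positive function $f$ on $(0,1]$ \emph{moderate} if $f(s)\le Cf(s')$ whenever $1/2\le s/s'\le2$. We have $-s\psi'(s)=s^{\gamma_n}=1-\gamma_n\psi(s)$ and $d\ge c$. Hence $\bar g=1+\psi/d$ is moderate, $|s\bm g'|\le C\bar g$ and $\int_\omega^1\bar g^2\le C$. The identity $\psi(us)=u^{\gamma_n}(\psi(s)-\psi(1/u))$ gives
\begin{equation}\label{eq:rv}
\psi(us)/\psi(s)\to u^{\min(\gamma_0,0)}\qquad(s\to0,\ n\to\infty).
\end{equation}
For $\omega\le s\le1/K$ we have $d^2\ge s\int_1^K\psi(us)^2\dd u$. So, if $\gamma_0\ge-1/2$,
\begin{equation}\label{eq:flat}
s\psi(s)^2=o(d^2)\qquad\text{when }\omega\le s\to0 .
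\end{equation}
By moderation and \eqref{eq:flat},
\begin{equation}\label{eq:lind}
j\,\bar g(\omega)^2\le Ck,\qquad\text{and }\ \bar g(\omega)=o(\sqrt k)\ \text{ under \eqref{eq:j}}.
\end{equation}
If $\gamma_0>-1/2$, then $d$ converges and $\bm I$ tends to the Gram matrix of two linearly independent functions. If $\gamma_0\le-1/2$, then $d\to\infty$. In that case $\int_\omega^1\psi\le\sqrt x\,d+\psi(x)$ for every fixed $x\in(0,1)$, so $\bm I$ tends to the identity.

For $s\in\mathcal I=[k^{-1-\delta},2]$ let $Y(s)=\#\{t\le n:X_t\ge x_n(s)\}$ and $W(s)=Y(s)-ks$.

\begin{lem}\label{le:count}
W.h.p., $X_{(i)}=x_n(u_i)$ with $u_i\in\mathcal I$ for all $i\le k+1$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item there are events $\Omega_n$ with $\PP(\Omega_n)\to1$ and $\EE[\ind_{\Omega_n}W(s)^2]\le Cks$ on $\mathcal I$;
\item $\sup_{\mathcal I}|W|=\Op(k^{2/3})$, and $\sup_{K_n/k\le s\le2}|W(s)|/(ks)=\op(1)$ whenever $K_n\to\infty$;
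\item $1/(ku_1)=\Op(1)$, and $ku_i=i+\Op(\sqrt i)$ for any sequence $i\le k+1$. If $i\to\infty$, then $i-ku_i=W(i/k)+\op(\sqrt i)+\Op(\eta_n\sqrt i)$.
\end{enumerate}
\end{lem}

\begin{proof}
Cut the sample into blocks of length $r$. By the coupling lemma of Berbee (1979), on an enlarged space the odd blocks agree with independent copies, and so do the even blocks, on an event $\Omega_n$ of probability $1-O(n\beta(l)/r)$. For an interval $A\subset(0,3k/n]$, TDC(c) bounds the second moment of the number of $U_t\in A$ within a block by $Cr|A|+Dr^2|A|^2\le Cr|A|$. Hence
\begin{equation}\label{eq:var}
\EE\big[\ind_{\Omega_n}(\#\{t\le n:U_t\in A\}-n|A|)^2\big]\le Cn|A|.
\end{equation}
Almost surely $Y(s)=\#\{t:U_t\le kv_n(s)/n\}$. By TAC(a), $v_n(s)/s\to1$ uniformly on $\mathcal I$ and $|\EE Y(s)-ks|\le C\eta_n\sqrt{ks}$. This gives (i) and the first claim.

For (ii), use Chebyshev's inequality and the monotonicity of $Y$. The first bound uses a grid of mesh $k^{-1/3}$. The second uses a geometric grid of ratio $1+\epsilon$, on which the probabilities of a relative error above $\epsilon$ sum to $O(1/(\epsilon^3K_n))$.

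The first two claims in (iii) follow from Markov's and Chebyshev's inequalities. For the last, apply \eqref{eq:var} on a finite grid of mesh $\epsilon\sqrt i/n$. This shows that $Y-\EE Y$ oscillates by $\op(\sqrt i)$ on $\{|ks-i|\le K\sqrt i\}$. Now use $Y(u_i-)<i\le Y(u_i)$.
\end{proof}

For a sequence of deterministic signed measures $\nu$ on $[1/k,1]$, put $e_m=2^{-m/2}|\nu|((2^{-m-1},2^{-m}])$. Call $\nu$ \emph{admissible} if $|\nu|([1/k,K/k])=o(\sqrt k)$ for every $K$, and
\[\textstyle\sum_me_m\le C\ \text{ if }\gamma_0\ne-1/2,\qquad\sum_me_m^2\le C\ \text{ if }\gamma_0=-1/2.\]
The components of $\bm\nu$ are dominated by $C\bar\nu$, where
\[\bar\nu=\delta_1+\bar g(\omega)\delta_\omega+\bar g(s)\ind_{[\omega,1]}(s)\,\dd s/s .\]
Under \eqref{eq:j}, $\bar\nu$ is admissible. The first requirement is \eqref{eq:lind}, and $\sum e_m^2\le C\int_\omega^1\bar g^2\le C$. In addition $e_m\le C2^{-cm}$ if $\gamma_0>-1/2$, and $e_m\le C(2^{-cm}+(2^m\omega)^c)$ for $2^m\omega\le1$ if $\gamma_0<-1/2$.

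\begin{lem}\label{le:clt}
Let $\nu$ be admissible. Then $\mathcal R(\nu)=\iint R\,\dd\nu\,\dd\nu$ is bounded, and:
\begin{enumerate}[label=(\roman*)]
\item $k^{-1/2}\int(Y-\EE Y)\dd\nu\stackrel d\to\mathcal N(0,v)$ along any subsequence on which $\mathcal R(\nu)\to v$, while $k^{-1/2}\int\EE W\,\dd\nu=O(\eta_n)$;
\item $k^{-1}\sum_B(\int\wh Y_B\,\dd\nu)^2=\mathcal R(\nu)+\op(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
The bias is at most $C\eta_n\sum e_m2^{-m\delta}\le C\eta_n$. Let $\xi_t=k^{-1/2}\int\ind(X_t\ge x_n(s))\nu(\dd s)$, and define $\bar\xi_t$ in the same way with $|\nu|$. Splitting at $K/k$ gives $\|\bar\xi_t\|_\infty\le o(1)+CK^{-1/2}$, so $\|\bar\xi_t\|_\infty\to0$. By TDC(c), with $\varrho_0=1$,
\begin{equation}\label{eq:cov}
n\EE\bar\xi_0\bar\xi_t\le C\sum_{m,m'}e_me_{m'}\min(2^{-|m-m'|/2},\varrho_t)+C\frac kn\le C\bar\varrho_t+C\frac kn .
\end{equation}
Here $\bar\varrho_t=\varrho_t$ if $\gamma_0\ne-1/2$. If $\gamma_0=-1/2$, Young's convolution inequality allows $\bar\varrho_t=\varrho_t(1+\log(1/\varrho_t))$. In both cases $\bar\varrho_t$ is summable. The same estimate bounds $\iint R_t\,\dd|\nu|\,\dd|\nu|$ by $C\bar\varrho_t$.

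For fixed $t$ we have $n\EE\xi_0\xi_t=\iint R_t\,\dd\nu\,\dd\nu+o(1)$, with $R_0=\min$. Indeed, the cells with $|m-m'|>L$ contribute $O(2^{-L/2})$. On the other cells TDC(b) holds uniformly, because the functions in it are Lipschitz. Let $T=\sum_{t=1}^r\xi_t$ and $\bar T=\sum_{t=1}^r\bar\xi_t$. Since $rk/n\to0$, we obtain
\[(n/r)\EE T^2=\mathcal R(\nu)+o(1),\qquad(n/r)(\EE T)^2\le Crk/n\to0.\]
Next, $\bar T^2\le(2L+1)\|\bar\xi_0\|_\infty\bar T+\sum_{|t-t'|>L}\bar\xi_t\bar\xi_{t'}$. On $\{\bar T>\epsilon\}$ the first term is eventually at most $\bar T^2/2$. Letting $n\to\infty$ and then $L\to\infty$ in \eqref{eq:cov} gives the Lindeberg condition
\begin{equation}\label{eq:L}
(n/r)\EE[\bar T^2\ind(\bar T>\epsilon)]\to0.
\end{equation}
Remove the last $l$ terms of each block. The shortened blocks can be coupled with independent copies, and so can the removed parts. By \eqref{eq:cov} the copies of the removed parts have total variance $O(l/r)$, and the incomplete last block has second moment $O(r/n)$. Lindeberg's theorem gives (i).

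For (ii), let $Y_B$ be the count $Y$ restricted to $B$. Couple odd and even blocks separately and truncate at $\bar T\le\epsilon$. The truncated sum of squares has variance $O(\epsilon^2)$, and \eqref{eq:L} controls the rest. So (ii) holds with $Y_B$ in place of $\wh Y_B$.

It remains to show that the vector $(k^{-1/2}\int(\wh Y_B-Y_B)\dd\nu)_B$ has Euclidean norm $\op(1)$. Let $K_n\to\infty$ slowly. Since $\sum_B\wh Y_B(s)\le ks$, the part $s<K_n/k$ contributes $\Op(K_n)k^{-1/2}|\nu|([1/k,K_n/k])=\op(1)$. For $s\ge K_n/k$, Lemma \ref{le:count}(ii) shows that w.h.p.\ $|\wh Y_B(s)-Y_B(s)|$ is at most the number of $t\in B$ with $|nU_t/(ks)-1|\le\epsilon$. Apply \eqref{eq:cov} to these intervals, whose lengths are $2\epsilon ks/n$. The squared norm of this bound has expectation $O(\epsilon)$, and $\epsilon$ is arbitrary.
\end{proof}

\section{Proof of Theorem \ref{th:lik}}\label{sup:lik}

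Steps 1, 2, 3 and 5 use only that either $j\to\infty$ with $j=o(k)$, or $j=1$ and $\gamma_0>-1$.

\paragraph{Step 1: drift and noise.}
Note that $\zeta_0=u_{k+1}$. Put $s_i=u_i/\zeta_0$, so that $Z_i=\sigma_0z_{\gamma_n}(s_i)$. Put $y(s)=Y(\zeta_0s)$, which counts the $s_i\le s$ when $s<1$. At $z=\sigma_0z_{\gamma_n}(s)$ the hazard ratio is
\[
w(s):=\frac{\sigma+\gamma z}{\sigma_0+\gamma_nz}=\varsigma s^{\gamma_n}+\gamma\psi(s)=\varsigma+\tau\psi(s)=1+\bm h^\top\bm g(s)/\sqrt k .
\]
It is monotone, and $\ell>-\infty$ exactly when $w>0$ on $[s_j,1]$. We consider only such parameters. On $[s_j,1]$ define the measures $N=\sum_{i=j}^k\delta_{s_i}$, $\mu=y(s)\dd s/s$ and $M=N-\mu$. Write $M[f]=\int f\,\dd M$, and similarly for other measures. With $\phi(w)=\log w+1/w-1\ge0$,
\begin{equation}\label{eq:ell}
\ell=-N[\log w]-\mu[1/w-1]=-M[\log w]-\mu[\phi(w)].
\end{equation}
For $s<1$ we have $N([s_j,s])=y(s)-j+1$. The distribution function of $M$ is therefore
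\[M(s)=W(\zeta_0s)+(ku_j-j+1)-\int_{u_j}^{\zeta_0s}W(v)\frac{\dd v}v .\]
For $s=1$ the first term is replaced by $k-k\zeta_0$. Lemma \ref{le:count} gives $M(1)=\Op(\sqrt k)$ and $\sup|M(s)|=\Op(k^{2/3})$. For deterministic moderate $f$ it also gives
\begin{equation}\label{eq:star}
\int_{s_j}^1|M(s)|f(s)\frac{\dd s}s=\Op\Big(\int_\omega^1\sqrt{ks}\,f(s)\frac{\dd s}s\Big),
\end{equation}
uniformly over $f$ with a given constant of moderation. To see this, restrict to the event where $\zeta_0\in[1/2,2]$, $u_j\ge\omega/K$ and $|ku_j-j+1|\le K\sqrt j$. There $|M(u/\zeta_0)|\le|W(u)|+K\sqrt j+\int_{\omega/K}^u|W|\dd v/v$. On $\Omega_n$ this bound has expectation at most $C_K\sqrt{ku}$, and Markov's inequality applies. We shall often use
\[M[f]=f(1)M(1)-\int_{s_j}^1M(s)f'(s)\dd s .\]

Let $\Phi=\int_{1/2}^1\phi(w)\dd s$. W.h.p.\ the density of $\mu$ is at least $k/2$ on $[1/2,1]$. We claim that on $\Theta_n$
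\begin{equation}\label{eq:Phi}
\Phi\ge c\min(1,\Delta^2),\qquad\Lambda\le Ck^{1/4}(1+\Phi).
\end{equation}
On $[1/2,1]$ we have $|\psi'|\asymp1$, and $w-1$ is affine in $\psi$ with coefficients of total size $\asymp\Delta$. So $|w-1|\ge c\Delta$ on a set of measure at least $c$. Since $\phi(w)\ge c\min(1,(w-1)^2)$ and $\phi(w)\ge\log w-1$, we get the first bound and $\log(1+\Delta)\le C(1+\Phi)$. Furthermore, $w\le C(1+\gamma^+)(\varsigma+1-s)$ on $[1/2,1]$, and $\phi(w)\ge1/(2w)-1$. Integrating gives $\log(1+1/(2\varsigma))\le C(1+\gamma^+)(1+\Phi)$, which completes \eqref{eq:Phi}.

\paragraph{Step 2: the global bound.}
Let $s_*=s_j(1+1/k)$ and $w_*(s)=w(s\vee s_*)$, and let $\mu_*$ be $\mu$ restricted to $[s_*,1]$. Then $\mu([s_j,s_*])\le1$. W.h.p., $\gamma^-(y-j+1)\le y$ on $[s_j,s_*]$ for all parameters in $\Theta_n$. This is clear if $j=1$. If $j\to\infty$, it follows from $y(s_*)-j+1=\Op(\sqrt j)$ and $\gamma^-<j^{1/4}$. As $s(\log w)'=\gamma_n-\gamma/w$,
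\[
N[\log w_*-\log w]=\int_{s_j}^{s_*}(y-j+1)\,\dd\log w\le\int_{s_j}^{s_*}(|\gamma_n|+1/w)\,\dd\mu .
\]
Hence $\ell\le C-(N-\mu_*)[\log w_*]-\mu_*[\phi(w)]$.

The function $w$ is affine in $\psi$ and positive at $s_j$, and $s_j\ge k^{-2}$ w.h.p. So
\[\varsigma k^{-C}\le\varsigma\big(1-\psi(s_*)/\psi(s_j)\big)\le w(s_*)\le k^C(\varsigma+|\gamma|).\]
The monotone function $\log w_*$ thus has supremum norm and total variation at most $C(\log k+\Lambda)$. Integration by parts and \eqref{eq:Phi} give, uniformly on $\Theta_n$,
\[\ell+K\Lambda\le\Op(k^{11/12})(1+\Phi)-k\Phi/2 .\]
If $\Delta\ge k^{-1/30}$, then $\Phi\ge ck^{-1/15}$, and the right side is w.h.p.\ at most $-k\Phi/4$. This proves point 3. From now on $\Delta\le k^{-1/30}$.

\paragraph{Step 3: the boundary of the support.}
For a small constant $\epsilon_0$ let $\widetilde w=w\vee\epsilon_0$ and $\mathcal D=\mu[\phi(\widetilde w)]$. We show that there is $\chi>0$ such that w.h.p.
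\begin{equation}\label{eq:trunc}
\ell\le|M[\log\widetilde w]|-2\chi\mathcal D .
\end{equation}
The set $A=\{s\in[s_j,1]:w(s)<\epsilon_0\}$ is empty unless $\tau<0$, and then it is an interval starting at $s_j$. On $A$ we have $sw'=|\tau|(1-\gamma_n\psi)\le\gamma_0^-+o(1)$, because $|\tau|\psi<\varsigma$.

We claim that $(y-j+1)sw'\le\theta y$ on $A$, for a constant $\theta<1$ and all small $\epsilon_0$. If $\gamma_0>-1$, take $\theta=(1+\gamma_0^-)/2$. If $\gamma_0\le-1$, then $j\to\infty$. On $A$ we have $\psi(s)>(1-\epsilon_0/\varsigma)\psi(s_j)$, so $s\le(1+3\epsilon_0)s_j$ by \eqref{eq:rv}. Lemma \ref{le:count}(ii) then gives $y-j+1\le5\epsilon_0y$, and we may take $\theta=1/2$.

Replacing $w$ by $\widetilde w$ in \eqref{eq:ell} therefore lowers the value by at most
\[\int_A(y-j+1)\,\dd\log w-\int_A\Big(\frac1w-\frac1{\epsilon_0}\Big)\dd\mu\le\int_A\Big(\frac{\theta-1}w+\frac1{\epsilon_0}\Big)\dd\mu\le\frac\theta{\epsilon_0}\mu(A).\]
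Put $\chi=(1-\theta)/4$. Since $\epsilon_0\phi(\epsilon_0)\to1$ as $\epsilon_0\to0$, the last expression is at most $(1-2\chi)\mathcal D$ for small $\epsilon_0$. This proves \eqref{eq:trunc}.

By \eqref{eq:Phi}, $\mathcal D\ge ck\Delta^2$ w.h.p. For point 2 it thus remains to show that, with probability close to one,
\begin{equation}\label{eq:goal}
|M[\log\widetilde w]|-\chi\mathcal D\le C-c_1|\bm h|^\kappa .
\end{equation}

\paragraph{Step 4: the quadratic zone.}
Let $\bm S_n=-M[\bm g]/\sqrt k$. Summation by parts gives the identity
\[M[\bm g]=(k-k\zeta_0)\bm g(1)-(j-1-ku_j)\bm g(s_j)-\int_{s_j}^1W(\zeta_0s)(s\bm g)'\frac{\dd s}s .\]
We use Lemma \ref{le:count}(i) and \eqref{eq:lind} to simplify it. After the substitution $u=\zeta_0s$, removing $\zeta_0$ from the argument of $(s\bm g)'$ costs $\Op(\int_\omega^1\bar g\,s^{-1/2}\dd s)=\Op(\sqrt{\log k})$. Moving the upper limit from $\zeta_0$ to $1$ costs $\op(\sqrt k)$. Moving the lower limit from $u_j$ to $\omega$ costs $\op(\sqrt j\,\bar g(\omega))$ if $j\to\infty$, and $\Op(\bar g(\omega))$ if $j=1$. Both are $\op(\sqrt k)$. Lemma \ref{le:count}(iii) handles the boundary terms; when $j=1$ the lower one is negligible, as is $W(\omega)\bm g(\omega)$. We obtain
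\begin{equation}\label{eq:lin}
\begin{pmatrix}-\sqrt k\log\zeta_0\\ \bm S_n\end{pmatrix}=k^{-1/2}\int W\dd\bm\nu+\op(1)+\Op(\eta_n).
\end{equation}
So $\bm S_n=\Op(1)$ by Lemma \ref{le:clt}.

The remainder $f=\log\widetilde w-(w-1)$ satisfies $|f(1)|\le Ch_1^2/k$ and $|sf'|\le C|w-1||sw'|\le C|\bm h||h_2|\bar g^2/k$. By \eqref{eq:star},
\begin{equation}\label{eq:rem}
|M[\log\widetilde w]+\bm h^\top\bm S_n|\le\Op(k^{-1/2})h_1^2+\Op(\iota_n)|\bm h||h_2|,\qquad\iota_n=\int_\omega^1(ks)^{-1/2}\bar g^2\,\dd s .
\end{equation}
Here $\iota_n\le K\bar g(\omega)^2/k+CK^{-1/2}$ for all $K\ge1$, so $\iota_n\to0$ by \eqref{eq:lind}. Also
\begin{equation}\label{eq:info}
\mu[\bm g\bm g^\top]/k=\bm I+\op(1).
\end{equation}
This follows from Lemma \ref{le:count}(ii) and \eqref{eq:lind}. If $j\to\infty$ we use $s_j/\omega\to1$ in probability. If $j=1$, the part $s\le K_n/k$ contributes $\Op(K_n\bar g(\omega)^2/k)$, which vanishes for slowly growing $K_n$.

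For bounded $\bm h$, \eqref{eq:lind} gives $\sup|w-1|=\op(1)$. Then \eqref{eq:ell}, \eqref{eq:rem} and \eqref{eq:info} prove point 1.

If $\gamma_0>-1/2$, then $d$ is bounded and $\mathcal D\ge ck\Delta^2\ge c|\bm h|^2$, so \eqref{eq:rem} gives \eqref{eq:goal}. Now let $\gamma_0\le-1/2$ and $\tau\le(K\omega)^{|\gamma_n|}$ for a fixed $K$. Then $\sup w=\Op(1)$. With probability close to one we have $\phi(\widetilde w)\ge c_K(w-1)^2$, and so $\mathcal D\ge c_K'|\bm h|^2$ by \eqref{eq:info}. Again \eqref{eq:goal} follows.

\paragraph{Step 5: beyond the quadratic zone.}
The remaining case is $\gamma_0\le-1/2$ and $\tau=q^{|\gamma_n|}$ with $K\omega\le q\le1/2$. Here $\widetilde w=w$. Define
\[f_q(s)=\min(1,(s/q)^{\gamma_n}),\qquad E(q)=k\int_q^1(\tau s^{\gamma_n})^2\dd s=kq\int_1^{1/q}x^{2\gamma_n}\dd x\ge ckq .\]
The functions $f_q$ are uniformly moderate, and $|s(\log w)'|\le Cf_q(s)$. The substitution $x=u^2$ gives
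\[\int_0^1\sqrt{ks}\,f_q\frac{\dd s}s=\sqrt{kq}\Big(2+\int_1^{1/q}x^{\gamma_n-1/2}\dd x\Big)\le C\frac{E(q)}{\sqrt{kq}} .\]
Both $f_q$ and $E(q)$ change by bounded factors when $q$ doubles. Apply \eqref{eq:star} to the sum of $f_q/E(q)$ over $q=2^iK\omega\le1/2$, $i\ge0$. Uniformly in $q$, this gives
\begin{equation}\label{eq:outer}
|M[\log w]|\le\Op(1)|h_1|+\Op(1)(Kj)^{-1/2}E(q),
\end{equation}
where the $\Op(1)$ bounds do not depend on $K$.

For large $K$, with probability close to one, $s_j\le K\omega$ and $y(s)\ge ks/2$ on $[K\omega,1)$. On $[q,1]$ we have $1/2\le w\le C$, so $\mathcal D\ge ck\int_q^1(w-1)^2\dd s$. Now $\tau s^{\gamma_n}=\tau+\gamma_n(\varsigma-1)-\gamma_n(w-1)$ and $\mathcal D\ge ck\Delta^2$. Therefore $\mathcal D\ge c(h_1^2+E(q))$, with $c$ independent of $K$. By \eqref{eq:outer}, for large $K$ the left side of \eqref{eq:goal} is at most $C-c(h_1^2+E(q))$. Finally, $q/\omega\le kq\le CE(q)$, so
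\[h_2^2\le Ck\int_\omega^1(\tau s^{\gamma_n})^2\dd s\le CE(q)+Ckq\,(q/\omega)^{2|\gamma_n|}\le CE(q)^{1+2|\gamma_n|}.\]
Since $E(q)\ge c$, we get $|h_2|^\kappa\le CE(q)$ for large $n$. This proves \eqref{eq:goal}. \qed

\section{Proof of Proposition \ref{pr:clt}}\label{sup:clt}

By Theorem \ref{th:lik}, with probability close to one, $\ell$ is continuous on a large ball in $\bm h$, is negative outside it, and vanishes at $\bm 0$. So the MLE exists, and its $\bm h$-coordinate is $\bm I^{-1}\bm S_n+\op(1)$. By \eqref{eq:lin},
\[\wh{\bm H}=k^{-1/2}\bm J\int W\dd\bm\nu+\op(1)+\Op(\eta_n).\]
Lemma \ref{le:clt}(i) gives tightness, and it gives asymptotic normality once $\bm V_n$ is known to be nondegenerate. Since $\wh\gamma-\gamma_n=\Op(k^{-1/2})$, we have $\wh\psi/\psi\to1$ uniformly on $[\omega,1)$, in probability. Also $(s\psi_\gamma)'=(1+\gamma)\psi_\gamma-1$. Hence $|\wh{\bm\nu}-\bm\nu|\le\op(1)\bar\nu$ and $\wh{\bm J}-\bm J=\op(1)$. Applying Lemma \ref{le:clt}(ii) to $\bar\nu$ and to linear combinations of the components of $\bm\nu$ gives $\wh{\bm V}-\bm V_n=\op(1)$.

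\paragraph{Nondegeneracy.}
Write $R(s,s')=\sqrt{ss'}\,\Gamma(\log(s/s'))$. The function $\Gamma$ is continuous, it is positive semidefinite by Lemma \ref{le:clt}, and
\[e^{-|x|/2}\le\Gamma(x)\le e^{-|x|/2}+2\sum_{t\ge1}\min(e^{-|x|/2},\varrho_t).\]
So $\Gamma$ vanishes at infinity, and by Wiener's lemma its nonzero spectral measure has no atoms. A nonzero signed measure $\lambda$ with an exponential moment has an analytic Fourier transform, which has countably many zeros. Therefore
\begin{equation}\label{eq:pos}
\iint\Gamma(x-x')\lambda(\dd x)\lambda(\dd x')>0 .
\end{equation}
Let $\lambda_i$ be the image of $\sqrt s\,\nu_i(\dd s)$ under $s\mapsto\log s$, for $i=1,2,3$. The matrix $\iint R\,\dd\bm\nu\,\dd\bm\nu^\top$ is their Gram matrix for the form in \eqref{eq:pos}. The measures $\lambda_1$ and $\lambda_2$ converge in total variation to $\delta_0$ and $-\delta_0+e^{x/2}\ind_{x<0}\dd x$. There are three cases for $\lambda_3$.

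If $\gamma_0>-1/2$, it converges to a nonzero multiple of $e^{x/2}((1+\gamma_0)\psi_{\gamma_0}(e^x)-1)\ind_{x<0}\dd x$. The three limits are linearly independent, and \eqref{eq:pos} applies.

If $\gamma_0<-1/2$, its translate by $-\log\omega$ converges to a nonzero multiple of $\delta_0+(1+\gamma_0)e^{(\gamma_0+1/2)x}\ind_{x>0}\dd x$. Its variance is bounded below by \eqref{eq:pos}. Its covariances with $\lambda_1$ and $\lambda_2$ vanish, because $\log\omega\to-\infty$.

If $\gamma_0=-1/2$, then up to a measure of vanishing total variation $\lambda_3$ has density $(1+\gamma_n)f$, where $f(x)=e^{x/2}\psi(e^x)/d$ on $[\log\omega,0]$. Here $\|f\|_2=1$, and $\|f\|_\infty\to0$ by \eqref{eq:flat}. The extra assumption in TDC(c) makes $\Gamma$ integrable, so the covariances with $\lambda_1$ and $\lambda_2$ vanish. The variance is bounded below, because $\Gamma(x)\ge e^{-|x|/2}$ and $f\ge0$ varies by bounded factors on unit intervals in $[\log\omega,-1]$.

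\paragraph{The matrix $\bm\Sigma_0$.}
Since $\wh\sigma/a_n=(\wh\sigma/\sigma_0)\zeta_0^{-\gamma_n}$,
\[\wh{\bm\xi}=\bm B_n\wh{\bm H}+\op(1),\qquad\bm B_n=\begin{pmatrix}0&\gamma_n&1/d\\ \gamma_n&1&0\end{pmatrix}.\]
The limit of $\bm B_n$ has rank two, because $d$ is bounded when $\gamma_0=0$. It remains to show $\bm B_n\bm V_n\bm B_n^\top\to\bm\Sigma_0$.

Let $\mathbb W$ be a centred Gaussian process with covariance $R$. For $b>-1/2$ put $A_b=\int_0^1s^{b-1}\mathbb W(s)\dd s$ and $\overline R_b=\mathrm{Cov}(A_b,\mathbb W(1))$, so that $\overline R_0=\overline R$. Homogeneity gives $\mathrm{Cov}(A_b,A_{b'})=(\overline R_b+\overline R_{b'})/(1+b+b')$.

If $\gamma_0\le-1/2$, then $\bm I$ tends to the identity and $d\to\infty$. The limit is the covariance matrix of
\[G_1=\gamma_*(\mathbb W(1)-A_0),\qquad G_2=A_0-(1+\gamma_*)\mathbb W(1),\]
which is \eqref{eq:Sigma}. If $\gamma_0>-1/2$, the Gram matrix of $(1,\psi_{\gamma_0})$ on $(0,1)$ has entries $1$, $1/\gamma_*$ and $2/(\gamma_*(2\gamma_*-1))$. Inverting it gives
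\[G_1=\gamma_*\mathbb W(1)+\gamma_*^2A',\qquad G_1+G_2=\gamma_*A_0-\mathbb W(1),\qquad A'=\frac{A_0-(1+2\gamma_0)A_{\gamma_0}}{\gamma_0},\]
with $\gamma_0=0$ read by continuity. The covariance formula shows that $A'$ is uncorrelated with $G_1+G_2$ and that $\gamma_*\mathrm{Var}A'=-2\,\mathrm{Cov}(A',\mathbb W(1))$. This gives \eqref{eq:Sigma} again. \qed

\section{Proofs of Theorems \ref{th:main}, \ref{th:quant} and \ref{th:range}}\label{sup:post}

\begin{proof}[Proof of Theorem \ref{th:main}]
Under $\varPi_n$ the density of $\bm h$ is proportional to $e^\ell\,\overline\pi_n(\gamma,\varsigma\sigma_0/a_n)$, and $\sigma_0/a_n\to1$ in probability. We have $\dd\bm h=kd\,\dd\gamma\,\dd\varsigma$, $d\le k^C$ and $|\bm h|\le k^Ce^\Lambda$. By Theorem \ref{th:lik}(3) and PDC(b), for $k^{-1/30}\le\epsilon\le1$,
\[\int_{\Delta\ge\epsilon}(1+|\bm h|^2)e^\ell\,\overline\pi_n\,\dd\bm h=\Op\big(k^Ce^{\sqrt k-c_0k\epsilon^2}\big)=\op\big(e^{-c_0k\epsilon^2/2}\big).\]
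On $\{\Delta\le k^{-1/30}\}$ we have $\overline\pi_n=1+\op(1)$. There Theorem \ref{th:lik}(2) provides an integrable envelope, and Theorem \ref{th:lik}(1) provides the limit on compact sets. So the normalising constant is finite and bounded away from zero in probability. Moreover, the posterior density of $\bm h$ differs by $\op(1)$ from that of $\mathcal N(\bm I^{-1}\bm S_n,\bm I^{-1})$, in $L^1$ with weight $1+|\bm h|^2$. The same bounds give
\begin{equation}\label{eq:contr}
\varPi_n(\Delta>\epsilon_n)=\Op(e^{-c_0k\epsilon_n^2/2}).
\end{equation}
The density of $\sqrt k\log\zeta$ converges to the standard normal density in the same weighted norm. Also $\PP(|\log\zeta|>\epsilon)\le Ce^{-k\epsilon^2/4}$ for $\epsilon\le1$. Thus $\bm H-\wh{\bm H}$ is approximately $\mathcal N(\bm 0,\bm J)$, in total variation and in its first two moments.

With $\wh\varsigma$ and $\wh\tau$ the coordinates of the MLE, we have
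\[\sigma/\wh\sigma-1=(\varsigma-\wh\varsigma)/\wh\varsigma,\qquad\gamma-\wh\gamma\sigma/\wh\sigma=(\tau-\wh\tau)-\wh\tau(\varsigma-\wh\varsigma)/\wh\varsigma .\]
Since $d\,\wh\tau=\Op(k^{-1/2})$ and $\wh d/d\to1$, the vector $\bm x$ equals $\bm H-\wh{\bm H}$ times a lower triangular matrix that tends to the identity. By \eqref{eq:adj} and Proposition \ref{pr:clt},
\[\bm H^\star-\wh{\bm H}=\bm L_n(\bm H-\wh{\bm H}),\qquad\bm L_n=(\bm V_n)_C\bm J_C^{-1}+\op(1),\]
where $\bm L_n$ is lower triangular and depends only on the data. So $\bm H^\star$ is approximately $\mathcal N(\wh{\bm H},\bm V_n)$ in the same sense. Next,
\[\bm\xi^\star-\wh{\bm\xi}=\begin{pmatrix}0&\gamma_n&1/d\\ \wh\gamma\wh\sigma/a_n&\sigma_0/a_n&0\end{pmatrix}(\bm H^\star-\wh{\bm H}),\]
and this matrix is $\bm B_n+\op(1)$. Point 2 follows. The posterior mean, covariance and marginal quantiles of $\bm\xi^\star$ are those of $\mathcal N(\wh{\bm\xi},\bm\Sigma_0)$ up to $\op(1)$. With Proposition \ref{pr:clt} this gives point 3.

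For point 1, use the norm $\|\bm H\|_*=|H_1|+|H_2|+|H_3|/d$. Since $d\ge c$, lower triangular matrices with bounded entries are bounded operators for this norm. So w.h.p.
\[|\bm\xi^\star|\le C\|\bm H\|_*+\Op(1)\le C\sqrt k\,(|\log\zeta|+\Delta)+\Op(1).\]
Point 1 now follows from \eqref{eq:contr} and the Gamma tail bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:quant}]
It suffices to treat an arbitrary sequence $p=p_n$, and we may pass to subsequences. We drop the stars on the parameters. We shall find deterministic unit vectors $\bm e_n$ with the following property. For bounded $\bm H$, each of the events $\{Q^\star(p)\le Q_n(p)\}$ and $\{Q^\star(p)<Q_n(p)\}$ coincides with $\{\bm e_n^\top\bm H\le0\}$, outside a slab of width $\op(1)$ around its boundary. By Theorem \ref{th:main}(2), both events then have posterior probability
\[\mathcal N\big((-\infty,0];\ \bm e_n^\top\wh{\bm H},\ \bm e_n^\top\bm V_n\bm e_n\big)+\op(1).\]
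By Proposition \ref{pr:clt} this is asymptotically uniform on $(0,1)$, which proves the coverage claim.

Let $p=0$. TAC(b) implies $x_E=x_n(0+)=X_{(k+1)}-\sigma_0/\gamma_n$. Hence
\[Q^\star(0)-x_E=\frac{\sigma_0H_3}{\gamma\gamma_n\sqrt k\,d}.\]
This gives $\bm e_n=(0,0,1)^\top$ and the stated rate.

Let $p>0$. Write $Q_n(p)=x_n(q)$ with $v_n(q)=p$, so that $q\le3/5$ for large $n$. Put $s=q/\zeta_0$, $L=\log(1/s)$ and $t=\tau/\varsigma=H_3/(\varsigma\sqrt k\,d)$. The inequality $Q^\star(p)\le Q_n(p)$ says that the fitted cumulative hazard at $Q_n(p)$ is at least $\log(\zeta/p)$. That is,
\[\frac1\varsigma\int_s^1\frac{\dd v}{v\,(1+t\psi(v))_+}\ \ge\ \log(\zeta/p)=L+\frac{H_1}{\sqrt k}+\op\Big(\frac L{\sqrt k}\Big),\]
where the last equality is TAC(b) and $1/0=\infty$. For bounded $\bm H$ this is equivalent to
\begin{equation}\label{eq:half}
\frac{H_1}L+H_2+\mathcal E+\op(1)\le0,\qquad\mathcal E=\frac{\sqrt k}L\int_s^1\frac{t\psi}{(1+t\psi)_+}\frac{\dd v}v .
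\end{equation}
The strict inequality is handled in the same way. Define the decreasing function $m(x)=(d\log(1/x))^{-1}\int_x^1\psi\,\dd v/v$.

Suppose first that $\psi(q)=o(\sqrt k\,d)$. Then $t\psi\to0$ uniformly on $[s,1]$, and $\mathcal E=(1+\op(1))m(q)H_3$. We take $\bm e_n$ proportional to $(1/\log(1/q),1,m(q))^\top$.

Otherwise $\psi(q)\ge c\sqrt k\,d$ along a subsequence, which forces $\gamma_0\le0$. Choose $q'$ with $\psi(q')=k^{1/4}d$. Then $q'\to0$, and $q'>s$ w.h.p. The integrand in $\mathcal E$ has the sign of $H_3$, and its modulus decreases in $v$. So its logarithmic average over $[s,1]$ is at least as large in modulus as that over $[q',1]$. This gives $|\mathcal E|\ge(1+o(1))m(q')|H_3|$.

We claim that $m(q')\to\infty$. If $\gamma_0<0$, then $\log(1/q')=O(\log k)$ and $m(q')\ge ck^{1/4}/\log k$. If $\gamma_0=0$, then for each fixed $x$ we eventually have $m(q')\ge m(x)$, and $m(x)\to2^{-3/2}\log(1/x)$. So the sign of $H_3$ decides \eqref{eq:half}, and we take $\bm e_n=(0,0,1)^\top$.
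\end{proof}

\begin{proof}[Proof of Theorem \ref{th:range}]
If $\gamma_0\ge-1/2$, the map $(\gamma,\sigma)\mapsto\bm h$ works, by the proof of Theorem \ref{th:main}.

Let $-1<\gamma_0<-1/2$. Then $\sqrt k\,d\asymp\psi(\omega)\asymp k^{|\gamma_n|}$. So $\psi(s_1)/(\sqrt k\,d)$ and its reciprocal are $\Op(1)$. We revisit Step 4 of Section \ref{sup:lik}. The bound \eqref{eq:star} gives $\bm S_n=\Op(1)$, and \eqref{eq:rem} holds with $\iota_n=O(1)$. In the zone $\tau\le(K\omega)^{|\gamma_n|}$, the constraint $w(s_1)>0$ gives $h_2=\Op(1)$. As $\mathcal D\ge ch_1^2$, \eqref{eq:goal} holds in that zone. Thus points 2 and 3 of Theorem \ref{th:lik} remain true.

On a small enough ball around $\bm h=\bm 0$ we have $|w-1|\le1/2$, with probability close to one. There \eqref{eq:ell}, \eqref{eq:rem} and $\mu[\bar g^2]=\Op(k)$ give $\ell\ge-\Op(1)$. This bounds the normalising constant from below.

Consequently there are constants $C_1,C_2,C_3$ such that, with probability at least $1/2$ for large $n$, the posterior of $\bm h$ has three properties. It gives mass at least $0.9$ to the ball of radius $C_1$. Its density on that ball is at most $C_2$. It gives no mass to the quadrant $\{h_1\le0,h_2\le-C_3\}$, on which $w(s_1)\le0$.

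Consider a normal law at vanishing total variation distance from such a posterior. The first property bounds its mean and covariance. The second keeps its covariance away from singular matrices, since thin strips in the ball have small posterior mass. It therefore gives the quadrant a mass bounded away from zero, which contradicts the third property. Invertible affine maps preserve normality and total variation distance, so none of them can work.
\end{proof}

\section{Proof of Theorem \ref{th:lower}}

\paragraph{The family.}
Let $\mathcal S$ be the collection of finite sets $S\subset\mathbb Z$ with $\min S=0$. Put $n_t(S)=|S\cap(S+t)|$ for $t\ge0$. Let $\lambda_0(S)=c\,8^{-\max S}$, normalised so that $\sum_S|S|\lambda_0(S)=1$. Let $\mathcal L$ be the set of measurable functions $\lambda(S,u)$, $u>0$, taken modulo null sets, such that
\begin{equation}\label{eq:constr}
\lambda_0/2\le\lambda\le2\lambda_0,\qquad\sum_Sn_t(S)\lambda(S,u)=\sum_Sn_t(S)\lambda_0(S)=:\theta_t\quad\text{for all }t\ge0 .
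\end{equation}
Take a Poisson process of points $(t,S,u)\in\mathbb Z\times\mathcal S\times(0,\infty)$ with intensity $\lambda(S,u)\dd u$. Set
\[E_i=\min\{u:(t,S,u)\text{ is a point and }i\in t+S\},\qquad X_i=-E_i^{|\gamma_0|}.\]
Write $\PP_\lambda$ for the law of $(X_i)$, and let $\mathcal P=\{\PP_\lambda:\lambda\in\mathcal L\}$.

Each $E_i$ is standard exponential, so $x_E=0$. The pair $(E_0,E_t)$ is distributed as $(A\wedge A'',A'\wedge A'')$, for independent exponential variables $A,A',A''$ with rates $1-\theta_t$, $1-\theta_t$ and $\theta_t$. So the bivariate laws do not depend on $\lambda$. TDC(b,c) hold with $R_t=\theta_t\min$ and $\varrho_t=\min(1,C\theta_t)$.

Delete the points whose set $t+S$ meets both $(-\infty,0]$ and $[l,\infty)$. This makes the past and the future independent. A point at height $u$ determines a given $E_i$ with probability at most $e^{-u}$. So the deletion changes the series with probability at most $\sum_{\max S\ge l}2(1+\max S)|S|\lambda_0(S)\le C2^{-l}$. Hence $\beta(l)\le C2^{-l}$, and TDC(a) holds with $l=\lfloor n^{1/8}\rfloor$ and $r=\lfloor n^{1/4}\rfloor$.

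With $x_n(s)=-(ks/n)^{|\gamma_0|}$ we have $\log(v_n(s)/s)=O(k/n)=o(k^{-1/2})$, which is TAC(b). Here $a_nk^{\gamma_0}\asymp n^{\gamma_0}$. The rate of $X_{(1)}$ follows from Lemma \ref{le:count}(iii). Point 1 follows from Theorem \ref{th:quant} with $j\to\infty$ slowly enough.

\paragraph{Bounded completeness.}
Fix $K>0$. Let $\mathbb Q_\lambda$ be the law of a Poisson process $\mathsf N$ on $\mathcal S\times(0,K]$ with intensity $\lambda$. This intensity has finite mass.

\begin{lem}\label{le:complete}
If $\varphi$ is bounded and $\int\varphi\,\dd\mathbb Q_\lambda=0$ for all $\lambda\in\mathcal L$, then $\varphi=0$ almost surely under $\mathbb Q_{\lambda_0}$.
\end{lem}

\begin{proof}
Let $\mathcal L^\circ=\{\lambda\in\mathcal L:\sup|\lambda/\lambda_0-1|<1/2\}$. Let $\mathcal H$ be the space of bounded functions with mean zero under every $\mathbb Q_\lambda$, $\lambda\in\mathcal L^\circ$. For $S\in\mathcal S$ and a Borel set $B\subset(0,K]$, define $\varphi^{S,B}(\mathsf N)=\int_B\varphi(\mathsf N+\delta_{(S,u)})\dd u$. We show that $\varphi\in\mathcal H$ implies $\varphi^{S,B}\in\mathcal H$.

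Fix $B$ and $\lambda\in\mathcal L^\circ$. For finite nonempty $A\subset\mathbb Z$ put $[A]=A-\min A$ and $f(A)=\int\varphi^{[A],B}\dd\mathbb Q_\lambda$, and set $f(\emptyset)=0$. The function $f$ is bounded and shift-invariant. For $|A|\ge3$ consider the perturbation
\[g(S,u)=\ind_B(u)\sum_{\emptyset\ne A'\subset A}(-1)^{|A\setminus A'|}\ind(S=[A']).\]
Each $n_t$ is a polynomial of degree at most two in the indicators of the elements of a set. So $\sum_Sn_t(S)g(S,u)=0$, and $\lambda+\epsilon g\in\mathcal L^\circ$ for small $|\epsilon|$.

The density of $\mathbb Q_{\lambda+\epsilon g}$ with respect to $\mathbb Q_\lambda$ is $e^{-\epsilon\int g}\prod(1+\epsilon g/\lambda)$, with the product over the points. Differentiate $\int\varphi\,\dd\mathbb Q_{\lambda+\epsilon g}=0$ at $\epsilon=0$ and apply the Mecke formula. This gives $\sum_{A'\subset A}(-1)^{|A\setminus A'|}f(A')=0$. By M\"obius inversion and shift invariance, there are constants $a$ and $b_t$ such that, for every $A$,
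\[f(A)=a|A|+\sum_{i<i'\in A}b_{i'-i}.\]
For a uniformly random $A\subset\{1,\dots,m\}$, the degree-two terms of the Walsh expansion give $\mathrm{Var}f(A)\ge\frac1{16}\sum_{t<m}(m-t)b_t^2$. As $f$ is bounded, all $b_t$ vanish, and then $a=0$. So $f=0$, which proves $\varphi^{S,B}\in\mathcal H$.

By iteration, $\int\varphi(\mathsf N+\delta_{x_1}+\dots+\delta_{x_m})\dd\mathbb Q_{\lambda_0}=0$ for all $m\ge0$ and almost all $x_1,\dots,x_m$. The Fock space identity (Last and Penrose, 2017, Chapter 18) states that $\EE\varphi^2=\sum_{m\ge0}\|\EE D^m\varphi\|^2_{L^2}/m!$, where $D^m$ is the $m$-fold add-one-point difference. Each $\EE D^m\varphi$ is an alternating sum of the integrals just shown to vanish. Hence $\varphi=0$.
\end{proof}

\paragraph{Proof of point 2.}
Suppose that $\PP_\lambda(T_n\ge0)\to\alpha$ and $T_n=\Op(n^{\gamma_0})$ for every $\lambda\in\mathcal L$. We derive a contradiction in three steps.

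\emph{Step 1: local uniformity.} The set $\mathcal L$ is complete for the metric $\sum_S|S|\int|\lambda-\lambda'|e^{-u}\dd u$. The law of $(X_1,\dots,X_n)$ is continuous in $\lambda$ in total variation. Indeed, except with probability $ne^{-K}$, the sample is determined by the points with $u\le K$ whose sets meet $[1,n]$.

The closed sets $\{\lambda:\PP_\lambda(T_n\ge xn^{\gamma_0})\le\alpha/2\text{ for all }n\ge x\}$, $x\in\mathbb N$, cover $\mathcal L$. By Baire's theorem one of them contains a nonempty open set $O$. Fix that $x$. Likewise, for each $m$, the interiors of the closed sets $\{\lambda:|\PP_\lambda(T_n\ge0)-\alpha|\le1/m\text{ for all }n\ge n_0\}$, $n_0\in\mathbb N$, have a dense union. Intersecting these unions over $m$, we find $\lambda_*\in O$ such that
\begin{equation}\label{eq:baire}
\PP_{\lambda_n'}(T_n\ge0)\to\alpha\qquad\text{whenever }\lambda_n'\to\lambda_*\text{ in }\mathcal L .
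\end{equation}
Put $\epsilon_n=1/\log n$. Replace $\lambda_*$ by $\lambda_0$ for $u\notin[2\epsilon_n,1/\epsilon_n]$, and mollify in $u$ at scale $\epsilon_n$. Both operations preserve \eqref{eq:constr}. We obtain $\lambda_n\to\lambda_*$ with $\lambda_n=\lambda_0$ outside $[\epsilon_n,2/\epsilon_n]$ and $|\partial_u\lambda_n|\le C\lambda_0/\epsilon_n$. For large $n$ we have $\lambda_n\in O$, so
\begin{equation}\label{eq:small}
\PP_{\lambda_n}(T_n\ge xn^{\gamma_0})\le\alpha/2 .
\end{equation}

\emph{Step 2: coverage ignores the highest clusters.} Fix $K$. Let $\mathsf N$ be the process of pairs $(S,nu)$ from the points with $1\le t\le n$ and $u\le K/n$. The other points with $u\le K/n$ affect the sample with probability $O(1/n)$, and we discard them. Give the points with $u>K/n$ the intensity $\lambda_n$, and define
\[\varphi_n(\mathsf N)=\PP(T_n\ge0\mid\mathsf N)-\alpha .\]
Given $\mathsf N$, the times of its points are independent and uniform on $\{1,\dots,n\}$. So $\varphi_n$ does not depend on the intensity of $\mathsf N$.

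For $\lambda\in\mathcal L$, let $\lambda'_n(S,u)$ equal $\lambda(S,nu)$ for $u\le K/n$ and $\lambda_n(S,u)$ otherwise. Then $\lambda'_n\in\mathcal L$ and $\lambda_n'\to\lambda_*$. By \eqref{eq:baire}, $\int\varphi_n\dd\mathbb Q_\lambda\to0$. By Lemma \ref{le:complete}, every weak-$*$ limit point of $(\varphi_n)$ in $L^\infty(\mathbb Q_{\lambda_0})$ is zero. Hence
\begin{equation}\label{eq:blind}
\int\varphi_n\,\dd\mathbb Q\to0\qquad\text{for every probability measure }\mathbb Q\ll\mathbb Q_{\lambda_0}.
\end{equation}

\emph{Step 3: a shift is visible only in the highest clusters.} The series $X_i-xn^{\gamma_0}$ is generated by the intensity
\[\widetilde\lambda_n(S,u)=\lambda_n(S,\upsilon(u))\,\upsilon'(u),\qquad\upsilon(u)=u\big(1-x(nu)^{\gamma_0}\big)_+^{1/|\gamma_0|},\]
read as zero where $\upsilon=0$. By equivariance, $\PP_{\lambda_n}(T_n\ge xn^{\gamma_0})=\PP_{\widetilde\lambda_n}(T_n\ge0)$.

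On $u\le K/n$, for large $n$, this intensity is $\lambda_0(S)$ times a fixed integrable function of $nu$. So $\mathsf N$ has a fixed law $\mathbb Q\ll\mathbb Q_{\lambda_0}$. On $u>K/n$, with $K$ large, we have $|\upsilon'(u)-1|+|\upsilon(u)/u-1|\le C(nu)^{\gamma_0}$. Therefore
\[|\widetilde\lambda_n/\lambda_n-1|\le C(nu)^{\gamma_0}\big(1+\epsilon_n^{-2}\ind(u\ge\epsilon_n)\big).\]
The sum of $\lambda_0(S)$ over the pairs $(t,S)$ whose sets meet $[1,n]$ is at most $n$. Over these pairs,
\[\sum_{t,S}\int_{K/n}^\infty\big(\widetilde\lambda_n^{1/2}-\lambda_n^{1/2}\big)^2\dd u\le CK^{2\gamma_0+1}+C\epsilon_n^{-4}(n\epsilon_n)^{2\gamma_0+1}=CK^{2\gamma_0+1}+o(1).\]
This is where $\gamma_0<-1/2$ is used. The Hellinger affinity of the two Poisson laws is the exponential of $-1/2$ times the left side. So their total variation distance is at most the square root of the left side. We may thus replace $\widetilde\lambda_n$ by $\lambda_n$ on $u>K/n$ at that cost, and \eqref{eq:blind} yields
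\[\liminf_{n\to\infty}\PP_{\lambda_n}(T_n\ge xn^{\gamma_0})\ge\alpha-CK^{\gamma_0+1/2}.\]
The constant $C$ does not depend on $K$. For large $K$ this contradicts \eqref{eq:small}. \qed

\section*{References}
\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Berbee, H. C. P. (1979). \emph{Random Walks with Stationary Increments and Renewal Theory}. Mathematical Centre Tracts 112, Amsterdam.
\item Carl, D. L., S. A. Padoan and S. Rizzelli (2025). Accurate Bayesian inference for tail risk extrapolation in time series. arXiv:2510.14637.
\item Carl, D. L., S. A. Padoan and S. Rizzelli (2026). Tail-based treatment effects under general domains of attraction: an integrated asymptotic framework. arXiv:2612.21045.
\item Chandler, R. E. and S. Bate (2007). Inference for clustered data using the independence loglikelihood. \emph{Biometrika} 94, 167--183.
\item Davison, A. C., S. A. Padoan and G. Stupfler (2023). Tail risk inference via expectiles in heavy-tailed time series. \emph{J. Bus. Econom. Statist.} 41, 876--889.
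\item Davison, A. C. and R. L. Smith (1990). Models for exceedances over high thresholds. \emph{J. R. Stat. Soc. B} 52, 393--442.
\item de Haan, L. and A. Ferreira (2006). \emph{Extreme Value Theory: An Introduction}. Springer.
\item Dombry, C., S. A. Padoan and S. Rizzelli (2023). Asymptotic theory for Bayesian inference and prediction: from the ordinary to a conditional Peaks-Over-Threshold method. arXiv:2310.06720.
\item Drees, H. (2003). Extreme quantile estimation for dependent data, with applications to finance. \emph{Bernoulli} 9, 617--657.
\item Drees, H., A. Ferreira and L. de Haan (2004). On maximum likelihood estimation of the extreme value index. \emph{Ann. Appl. Probab.} 14, 1179--1201.
\item Hall, P. and J. Z. Wang (2005). Bayesian likelihood methods for estimating the end point of a distribution. \emph{J. R. Stat. Soc. B} 67, 717--729.
\item Harter, H. L. and A. H. Moore (1967). Asymptotic variances and covariances of maximum-likelihood estimators, from censored samples, of the parameters of Weibull and gamma populations. \emph{Ann. Math. Statist.} 38, 557--570.
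\item Hoeffding, W. (1977). Some incomplete and boundedly complete families of distributions. \emph{Ann. Statist.} 5, 278--291.
\item Kulik, R. and P. Soulier (2020). \emph{Heavy-Tailed Time Series}. Springer.
\item Last, G. and M. Penrose (2017). \emph{Lectures on the Poisson Process}. Cambridge University Press.
\item Peng, L. and Y. Qi (2009). Maximum likelihood estimation of extreme value index for irregular cases. \emph{J. Statist. Plann. Inference} 139, 3361--3376.
\item Ribatet, M., D. Cooley and A. C. Davison (2012). Bayesian inference from composite likelihoods, with an application to spatial extremes. \emph{Statist. Sinica} 22, 813--845.
\item Shaby, B. A. (2014). The open-faced sandwich adjustment for MCMC using estimating functions. \emph{J. Comput. Graph. Statist.} 23, 853--876.
\item Smith, R. L. (1985). Maximum likelihood estimation in a class of nonregular cases. \emph{Biometrika} 72, 67--90.
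\item Woodroofe, M. (1972). Maximum likelihood estimation of a translation parameter of a truncated distribution. \emph{Ann. Math. Statist.} 43, 113--122.
\item Zhou, C. (2010). The extent of the maximum likelihood estimator for the extreme value index. \emph{J. Multivariate Anal.} 101, 971--983.
\end{list}

\end{document}
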